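\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\HH}{HH}
\newcommand{\sHom}{\underline{\Hom}}
\newcommand{\md}{\textup{-mod}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wh}{\widehat}
\newcommand{\lra}{\longrightarrow}

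\begin{document}

\title{\bf Systems of modules and exact Borel subalgebras over arbitrary fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that, over any field, a finite-dimensional algebra with an admissible homological system is Morita equivalent to one with a homological exact Borel subalgebra. This covers all quasi-hereditary algebras, and it extends to mixed stratifications. A regular exact Borel subalgebra with prescribed division algebras exists in all cases if and only if the field is perfect. The existence results come from a criterion which involves no order at all. Over a perfect field, a finite family of modules is induced, up to Morita equivalence, from the simple modules of a regular exact subalgebra if and only if some filtered projective generator satisfies explicit linear inequalities. Over any field, similar inequalities characterize the families which come from a bocs with projective kernel. The same construction shows that, over a perfect field, every simple-minded system of a self-injective algebra is the image of the simple modules under a stable equivalence of Morita type.
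\end{abstract}

\section{Introduction}

Throughout, $k$ is an arbitrary field. Algebras, modules and bimodules are finite-dimensional over $k$, with central action of $k$, and subalgebras contain the unit. Modules are left modules unless we say otherwise. The symbols $\dim$, $\otimes$ and $(-)^*$ stand for dimension, tensor product and dual over $k$. We fix an algebra $\Lambda$.

\begin{definition}\label{D: system}
A \emph{system} for $\Lambda$ is a finite family $\{(\Delta_i,D_i)\}_{i\in\cP}$, where $\Delta_i$ is a non-zero $\Lambda$-module and $D_i$ is a division subalgebra of $\End_\Lambda(\Delta_i)^{op}$. One may always take $D_i=k$, and there is no other choice if $k$ is algebraically closed.

Put $S=\prod_iD_i$, with central idempotents $e_i$ and simple modules $S_i=Se_i$. Then $\Delta=\bigoplus_i\Delta_i$ is a $\Lambda$-$S$-bimodule. A \emph{$\Delta$-filtration with multiplicities $(m_i)_{i\in\cP}$} is a finite filtration whose factors are, in some order, $m_i$ copies of each $\Delta_i$. The modules which have a $\Delta$-filtration form the category $\cF(\Delta)$.

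Consider the $S$-$S$-bimodule $J=\End_\Lambda(\Delta)^{op}/S$. Its component $J_{ij}=e_iJe_j$ is $\Hom_\Lambda(\Delta_i,\Delta_j)$ for $i\neq j$, and $\End_\Lambda(\Delta_i)/D_i$ for $i=j$. We write
$$h_{ij}=\dim J_{ij},\qquad \wh h_{ij}=\dim(\hbox{injective envelope of the $D_i$-$D_j$-bimodule }J_{ij}).$$
Thus $\wh h_{ij}=h_{ij}$ if $h_{ij}=0$ or if $D_j\otimes D_i^{op}$ is semisimple. The latter holds for all $i,j$ if $k$ is perfect, or if every $D_i$ is $k$.
\end{definition}

\begin{definition}\label{D: realization}
A \emph{realization} of a system consists of an algebra $\Gamma$, a $k$-linear equivalence $\Omega:\Gamma\md\lra\Lambda\md$, a subalgebra $B\subseteq\Gamma$ such that $\Gamma$ is a projective right $B$-module, an identification $B/\rad B=S$, and an isomorphism of $\Lambda$-$S$-bimodules $\Omega(\Gamma\otimes_BS)\cong\Delta$. Induction gives maps
$$\Ext^n_B(M,N)\lra\Ext^n_\Gamma(\Gamma\otimes_BM,\Gamma\otimes_BN).$$
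The realization
\begin{enumerate}
\item is \emph{homological} if, for all $M$ and $N$, these maps are surjective for $n=1$ and bijective for $n\geq2$;
\item is \emph{regular} if they are bijective for all $n\geq1$ when $M$ and $N$ are simple;
\item has \emph{projective kernel} if $\overline W=\Hom_{B^{op}}(\Gamma/B,B)$ is a projective $B$-$B$-bimodule. This is the kernel of the counit of the bocs $W=\Hom_{B^{op}}(\Gamma,B)$.
\end{enumerate}
\end{definition}

The first two notions are taken in the sense of \cite{BPS}; in particular, normality is not part of them. It is no restriction that $B$ is basic, since one can always pass to $\epsilon B\epsilon\subseteq\epsilon\Gamma\epsilon$, for a full idempotent $\epsilon$ of $B$ with $\epsilon B\epsilon$ basic.

The next definition is modelled on the mixed stratifications of \cite{ADL} and \cite{BS}, where each stratum contributes either its standard modules or its proper standard modules. In a preordered set, $i\sim j$ means $i\leq j\leq i$, and $i<j$ means that $i\leq j$ and $i\not\sim j$.

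\begin{definition}\label{D: stratified}
Suppose that $\cP$ is preordered and that each equivalence class is labelled either \emph{standard} or \emph{proper}. A system is \emph{stratified} if the indecomposable projective $\Lambda$-modules can be listed, up to isomorphism, as $\{P_i\}_{i\in\cP}$ so that:
\begin{enumerate}
\item There are exact sequences $0\to K_i\to P_i\to\Delta_i\to0$, where $K_i$ is filtered by modules $\Delta_l$ with $l>i$ if the class of $i$ is standard, and with $l\geq i$ if it is proper.
\item $\Hom_\Lambda(P_i,\Delta_j)=0$ unless $i\leq j$.
\item If $i$ and $j$ lie in the same proper class, then $\dim\Hom_\Lambda(P_i,\Delta_j)=\delta_{ij}\dim D_i$.
\end{enumerate}
Let $\Sigma_\leq$ be the set of pairs $(i,j)$ such that $i<j$, or $i$ and $j$ lie in the same proper class. In a realization of a stratified system, we call $B$ an \emph{exact Borel subalgebra} of $\Gamma$ if $\Ext^1_B(S_i,S_j)=0$ for all $(i,j)\notin\Sigma_\leq$. When all the classes are standard, such a $B$ is directed.
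\end{definition}

Following \cite{MSX}, pairwise non-isomorphic indecomposable modules $\Delta_i$, indexed by a finite preordered set $\cP$, form a \emph{homological system} if $\Hom_\Lambda(\Delta_i,\Delta_j)=0$ unless $i\leq j$, and $\Ext^1_\Lambda(\Delta_i,\Delta_j)=0$ unless $i<j$. In \cite{BPS} it is called \emph{admissible} if $\Lambda\in\cF(\Delta)$ and $\Lambda$ has $|\cP|$ simple modules. It is called \emph{strict} if, in addition, the vanishing condition on $\Ext^1$ holds for every $\Ext^n$ with $n\geq1$. The next statement is essentially contained in these two papers. We prove it to make clear that the field plays no role.

\begin{proposition}\label{P: admissible}
An admissible homological system, with any choice of the $D_i$, is a stratified system in which all the classes are standard.
\end{proposition}

\begin{proof}
For $\cU\subseteq\cP$, let $\cF_\cU$ consist of the modules filtered by the $\Delta_l$ with $l\in\cU$. If $\cU$ is closed upwards, then $\Hom$ and $\Ext^1$ vanish from $\cF_\cU$ to $\cF_{\cP\setminus\cU}$. So the factors of any $\Delta$-filtration of a module $Y$ can be rearranged to give a submodule $t_\cU Y\in\cF_\cU$ with $Y/t_\cU Y\in\cF_{\cP\setminus\cU}$, and $t_\cU Y$ is stable under the endomorphisms of $Y$. Let $\cU$ grow by one class at a time. We get a filtration of $\Lambda$ which is compatible with all direct sum decompositions, and whose factors are direct sums of modules $\Delta_l$. By the Krull--Schmidt theorem, each indecomposable projective lies in $\cF(\Delta)$, so it is the projective cover of some $\Delta_i$. Counting, we can list the indecomposable projectives as $\{P_i\}_{i\in\cP}$ so that $\Delta_l$ is a quotient of $P_i$ if and only if $l=i$.

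For $\cU=\{l\mid l\geq i\}$, this forces $P_i/t_\cU P_i=0$. Thus $P_i$ is filtered by modules $\Delta_l$ with $l\geq i$, which gives (\ref{D: stratified})(2). Now rearrange this filtration using $\cU=\{l\mid l>i\}$. The module $P_i/t_\cU P_i$ is non-zero, has simple top, and is a direct sum of modules $\Delta_l$ with $l\sim i$. Hence it is $\Delta_i$, which gives (\ref{D: stratified})(1).
\end{proof}

Exact Borel subalgebras were introduced by Koenig \cite{K}. Over an algebraically closed field, Koenig, K\"ulshammer and Ovsienko \cite{KKO} proved that the standard modules of a quasi-hereditary algebra have a regular realization. The main theorem of Bautista, P\'erez and Salmer\'on \cite{BPS} extends this to strict homological systems. Goto \cite{G} obtained homological realizations for algebras filtered by standard modules, and for those filtered by proper standard modules. Uniqueness results are due to Conde \cite{C}, K\"ulshammer and Miemietz \cite{KM}, and Rodriguez Rasmussen \cite{RR}. All these theorems assume that $k$ is algebraically closed. Exact Borel subalgebras over other fields are studied in \cite{CK}, and regular exact subalgebras attached to general families of modules appear in \cite{Ku}, \cite{RR} and \cite{BCKK}. We know of no general existence theorem in either setting.

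In this paper we remove the assumptions on the field and on the family of modules. We prove in (\ref{T: criterion}) that \emph{a system has a realization with projective kernel if and only if some projective generator $P$ of $\Lambda\md$ has a $\Delta$-filtration whose multiplicities satisfy}
$$\dim\Hom_\Lambda(P,\Delta_j)>\sum_{i\in\cP}m_i\,\wh h_{ij}\qquad\hbox{for all }j\in\cP.$$
If $k$ is perfect, this condition is also equivalent to the existence of a regular realization, and to the existence of a homological one. The regular realization is then unique.

We show in (\ref{T: Borel}) that \emph{every stratified system, over any field, has a homological realization by an exact Borel subalgebra}. It can be chosen regular if $D_j\otimes D_i^{op}$ is semisimple for all $i<j$. By (\ref{P: admissible}), the main theorem of \cite{BPS} is a special case. The condition for regularity is the best possible, for each poset and each choice of division algebras, already for quasi-hereditary algebras; see (\ref{T: sharp}). For general systems over an imperfect field we do not characterize the existence of homological realizations. Example (\ref{E: not numerical}) shows that the numbers in the inequalities above cannot decide it.

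The proofs use no $A_\infty$-structures. We obtain $B$ as a hull for the non-commutative deformations of $\Delta$. Such hulls go back to Schlessinger \cite{Sch} and, for families of modules, to Laudal \cite{La}. Their relation with iterated extensions is developed by Eriksen in \cite{E}. We construct them directly, because the algebras $D_i$ may be inseparable. The main point is then to prove that the hull is finite-dimensional and that its versal family is a projective $\Lambda$-module.

The article is arranged as follows. In section 2 we attach a triangular matrix algebra to each deformation and study its Hochschild cohomology. Section 3 deals with hulls, and section 4 translates the conditions of (\ref{D: realization}) into cohomological terms. The numerical criterion is proved in section 5. In section 6 we solve, over perfect fields, the strong simple-image problem of Chan, Koenig and Liu \cite{CKL}. The last section contains the results on exact Borel subalgebras.

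\section{Deformations and their triangular algebras}

We fix a system and keep the notation of (\ref{D: system}).

\begin{definition}\label{D: deformation}
A \emph{deformation} is a pair $(B,X)$, where $B$ is an algebra with an identification $B/\rad B=S$, and $X$ is a $\Lambda$-$B$-bimodule, projective over $B$, with an isomorphism of bimodules $X\otimes_BS\cong\Delta$. Since no $\Delta_i$ is zero, $X_B$ is a generator. So the functor
$$T=X\otimes_B-:B\md\lra\Lambda\md$$
is exact and faithful, and $TS_i=\Delta_i$. The \emph{triangular algebra} of the deformation and its distinguished idempotents are
$$U=\begin{pmatrix}\Lambda&X\\0&B\end{pmatrix},\qquad e=\begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad f=1-e.$$
We write $U_0$ for the triangular algebra of the deformation $(S,\Delta)$, and $\pi:U\to U_0$ for the projection. Its kernel is $Ue\rad B$.

A \emph{morphism} $(B,X)\to(B',X')$ is an algebra morphism $\phi:U\to U'$ with $\phi(e)=e$ and $\pi'\phi=\pi$. It is the identity on $\Lambda$, so it consists of an algebra morphism $B\to B'$ and a morphism of $\Lambda$-$B$-bimodules $X\to X'$.
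\end{definition}

\begin{remark}\label{R: realizations}
Realizations amount to deformations for which $X$ is a projective generator of $\Lambda\md$. Given a realization, take $X=\Omega(\Gamma)$. Then $\Omega\cong X\otimes_\Gamma-$ and $T\cong\Omega(\Gamma\otimes_B-)$. Conversely, given such a deformation, take $\Gamma=\End_\Lambda(X)^{op}$ and $\Omega=X\otimes_\Gamma-$. The map $B\to\Gamma$ is injective because $X_B$ is a generator, and $\Gamma_B$ is projective because $\Gamma\otimes_B-\cong\Hom_\Lambda(X,T-)$ is exact.

Two realizations are \emph{isomorphic} if their deformations are. In this case, conjugation by the isomorphism $X\to X'$ is an algebra isomorphism $\Gamma\to\Gamma'$ which maps $B$ onto $B'$. If $\Gamma=\Gamma'$ and $\Omega=\Omega'$, it is an inner automorphism.
\end{remark}

We use three standard facts on Hochschild cohomology, see \cite{W}, Chapter 9. The space $\HH^1$ consists of the derivations modulo the inner ones. The space $\HH^2$ classifies square-zero extensions. Finally, $\HH^n(U,\Hom_k(Y,Z))\cong\Ext^n_U(Y,Z)$, naturally in the modules and in the algebra.

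\begin{definition}\label{D: H}
Let $(B,X)$ be a deformation. For a $B$-module $N$, put $\wh N=Ue\otimes_BN$, so that $e\wh N=N$ and $f\wh N=TN$. For a $B$-$B$-bimodule $L$, we regard $\wh L$ as a $U$-$U$-bimodule, with right action through the projection $U\to B$. Define
$$H^n_B(L)=\HH^n(U,\wh L),\qquad H^n_B(M,N)=H^n_B(\Hom_k(M,N))\quad\hbox{for }M,N\in B\md.$$
These spaces are finite-dimensional. As $Ue$ is a projective right $B$-module, short exact sequences of bimodules give long exact sequences of the $H^n_B$.

If $I\subseteq\rad B$ is an ideal, then $(B/I,X/XI)$ is a deformation, called a \emph{quotient} of $(B,X)$. Its triangular algebra is $U/UeI$, and $UeI\cong\wh I$. For modules $N$ and bimodules $L$ over $B/I$, the objects $TN$, $\wh N$ and $\wh L$ are the same for both deformations. So there are \emph{inflation maps} $H^n_{B/I}(L)\to H^n_B(L)$. The description by derivations shows that they are injective for $n=1$.
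\end{definition}

\begin{proposition}\label{P: LES}
For $M,N\in B\md$ there is a natural exact sequence
$$\begin{aligned}
0\to H^0_B(M,N)&\to\Hom_B(M,N)\xrightarrow{T}\Hom_\Lambda(TM,TN)\xrightarrow{\partial}H^1_B(M,N)\to\cdots\\
\cdots\to H^n_B(M,N)&\to\Ext^n_B(M,N)\xrightarrow{T}\Ext^n_\Lambda(TM,TN)\xrightarrow{\partial}H^{n+1}_B(M,N)\to\cdots
\end{aligned}$$
which is compatible with inflation.
\end{proposition}

\begin{proof}
View $M$ as a $U$-module through $U\to B$, and $TM$ as a $U$-module through $U\to\Lambda$. Apply $\Hom_U(-,\wh N)$ to the exact sequence
$$0\lra TM\lra\wh M\lra M\lra0.$$
Since $Ue\otimes_B\Hom_k(M,N)\cong\Hom_k(M,\wh N)$, we have $\Ext^n_U(M,\wh N)\cong H^n_B(M,N)$. The exact functors $Ue\otimes_B-$ and $Uf\otimes_\Lambda-$ are left adjoint to the exact functors $Z\mapsto eZ$ and $Z\mapsto fZ$, with invertible units. Moreover $TM=Uf\otimes_\Lambda TM$. So the functors $Ue\otimes_B-$ and $Z\mapsto fZ$, respectively, induce isomorphisms
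$$\Ext^n_B(M,N)\lra\Ext^n_U(\wh M,\wh N),\qquad\Ext^n_U(TM,\wh N)\lra\Ext^n_\Lambda(TM,TN).$$
The composite of these two functors is $T$, and this identifies the middle map. All the identifications commute with restriction of scalars along $U\to U/UeI$.
\end{proof}

\begin{notation}\label{N: types}
A simple $B$-$B$-bimodule $L$ is annihilated by $\rad B$ on both sides. So it is a simple $S$-$S$-bimodule, and $L=e_jLe_i$ for a unique pair $(i,j)$, which we call its \emph{type}. We put $E_{ij}=\Hom_k(S_i,S_j)$. This is the dual of the regular module of $D_j\otimes D_i^{op}$, so it is an injective cogenerator for the $D_j$-$D_i$-bimodules.
\end{notation}

\begin{lemma}\label{L: H1}
Let $(B,X)$ be a deformation.
\begin{enumerate}
\item We have $H^0_B=0$ and $H^1_B\cong\Hom_{B\text{-}B}(V_B,-)$, where $V_B$ is the bimodule with
$$V_B^*=\Coker\big(\Hom_B(B,B^*)\xrightarrow{T}\Hom_\Lambda(X,X\otimes_BB^*)\big).$$
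\item We have $V_S\cong J^*$. Moreover $\sum_L\dim H^1_S(L)=\wh h_{ij}$, where $L$ runs over the factors of a composition series of the bimodule $E_{ij}$.
\item We have $\dim H^1_B(S_i,S_j)=h_{ij}+\dim\Ker\big(\Ext^1_B(S_i,S_j)\xrightarrow{T}\Ext^1_\Lambda(\Delta_i,\Delta_j)\big)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Let $R=B\otimes B^{op}$, so that $R^*=\Hom_k(B,B^*)$. As $T$ is faithful, (\ref{P: LES}) gives $H^0_B(R^*)=0$. Every bimodule embeds in a power of $R^*$, so $H^0_B=0$ and $H^1_B$ is left exact. By the Eilenberg--Watts theorem and duality, a left exact $k$-linear functor $F:R\md\to k\md$ is represented by $F(R^*)^*$. Finally, (\ref{P: LES}) identifies $H^1_B(R^*)=H^1_B(B,B^*)$ with the given cokernel.

(2): A semisimple algebra is symmetric, so $S^*\cong S$ as bimodules and $V_S^*\cong J$. Let $Q$ be the projective cover of the $D_j$-$D_i$-bimodule $e_jV_Se_i\cong J_{ij}^*$. Then $\dim Q=\wh h_{ij}$, and
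$$\sum_L\dim H^1_S(L)=\sum_L\dim\Hom_{S\text{-}S}(Q,L)=\dim\Hom_{S\text{-}S}(Q,E_{ij})=\dim Q.$$

(3): This is read off from (\ref{P: LES}).
\end{proof}

\begin{definition}\label{D: minimal}
A deformation $(B,X)$ is \emph{minimal} if the inflation map $H^1_S(L)\to H^1_B(L)$ is bijective for every simple bimodule $L$. Equivalently, for every such $L$, each derivation $U\to\wh L$ vanishes on $\Ker\pi$.
\end{definition}

\begin{lemma}\label{L: extension}
Let $(B,X)$ be a minimal deformation, $I$ a simple bimodule, and $0\neq c\in H^2_B(I)$. Then there is a minimal deformation $(B',X')$ such that $I$ is an ideal of $B'$, the corresponding quotient is $(B,X)$, and $c$ inflates to zero in $H^2_{B'}(I)$.
\end{lemma}

\begin{proof}
Let $0\to\wh I\to U'\to U\to0$ be the square-zero extension with class $c$. Lift $e$ to an idempotent of $U'$, again denoted by $e$, and put $f=1-e$. As $\wh If=0$, we have $fU'f=\Lambda$ and $eU'f=0$. So $U'$ is the triangular algebra built from $B'=eU'e$ and $X'=fU'e$, and there are exact sequences
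$$0\to I\to B'\to B\to0,\qquad0\to X\otimes_BI\to X'\to X\to0.$$
The multiplication map $X'\otimes_{B'}I\to X'$ factors through the inclusion of $X\otimes_BI$, and has this as its image. Hence $X'/X'I=X$. Since $I^2=0$, we get $X'\otimes_{B'}I=X\otimes_BI$. So the multiplication map is injective, that is, $\Tor_1^{B'}(X',B)=0$.

Let $Q\to X'$ be a projective cover of right $B'$-modules, with kernel $K$. Then $Q/QI\to X$ is a projective cover of the projective $B$-module $X$, so it is bijective. Therefore $K/KI\cong\Tor_1^{B'}(X',B)=0$, and $K=0$. Thus $(B',X')$ is a deformation. The class $c$ inflates to zero, because the pull-back of an extension along its own projection splits.

Let $L$ be a simple bimodule and $d:U'\to\wh L$ a derivation. The ideal $\wh I$ annihilates $\wh L$ on both sides, so $d$ restricts to a bimodule morphism $\wh I\to\wh L$. By adjunction, this is induced by a bimodule morphism $I\to L$, so it is zero or bijective. If it were bijective, the subalgebra $\Ker d$ would be a complement of $\wh I$ in $U'$, contrary to $c\neq0$. So $d$ factors through $U$, and then through $U_0$.
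\end{proof}

\section{The hull of a system}

From now on, $\Sigma\subseteq\cP\times\cP$ denotes a transitive relation which contains every pair $(i,j)$ with $\Ext^1_\Lambda(\Delta_i,\Delta_j)\neq0$. We will use $\Sigma=\cP\times\cP$ and, for stratified systems, $\Sigma=\Sigma_\leq$. We put
$$h^\Sigma_{ij}=\wh h_{ij}\ \hbox{ if }(i,j)\in\Sigma,\qquad h^\Sigma_{ij}=h_{ij}\ \hbox{ otherwise.}$$

\begin{definition}\label{D: hull}
A deformation $(B,X)$ is a \emph{$\Sigma$-deformation} if the composition factors of the bimodule $\rad B$ have their types in $\Sigma$. A \emph{$\Sigma$-hull} is a minimal $\Sigma$-deformation with $H^2_B(L)=0$ for every simple bimodule $L$ with type in $\Sigma$.
\end{definition}

Each $\rad^nB/\rad^{n+1}B$ is a quotient of a tensor power of $\rad B/\rad^2B$ over $S$, and $\Sigma$ is transitive. So $(B,X)$ is a $\Sigma$-deformation if and only if $\Ext^1_B(S_i,S_j)=0$ for all $(i,j)\notin\Sigma$. Notice that our hulls are finite-dimensional by convention, so they need not exist.

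\begin{lemma}\label{L: Sigma}
Let $(B,X)$ be a $\Sigma$-deformation.
\begin{enumerate}
\item If $(i,j)\notin\Sigma$, then $\dim H^1_B(S_i,S_j)=h_{ij}$ and $H^2_B(S_i,S_j)=0$.
\item If it is minimal, then $\dim H^1_B(S_i,S_j)\leq h^\Sigma_{ij}$ for all $i,j$.
\item If it is a $\Sigma$-hull, then $H^2_B(M,N)=0$ for all $M,N\in B\md$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $S_j$ is a composition factor of the radical of the projective cover of $S_l$, then $(l,j)\in\Sigma$. By transitivity, $\Ext^n_B(S_i,S_j)=0$ for $n\geq1$ and $(i,j)\notin\Sigma$. For these pairs $\Ext^1_\Lambda(\Delta_i,\Delta_j)$ vanishes too, so (1) follows from (\ref{P: LES}). For $(i,j)\in\Sigma$, item (2) follows from (\ref{L: H1})(2) and the left exactness of $H^1_B$. In (3), we have $H^2_B(E_{ij})=0$ for all $i,j$, and $\Hom_k(M,N)$ is filtered by bimodules $E_{ij}$.
\end{proof}

The next statement adapts the usual argument for the uniqueness of hulls, compare \cite{Sch}.

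\begin{proposition}\label{P: uniqueness}
Let $(B,X)$ be a deformation with $H^2_B(L)=0$ for every simple bimodule $L$ with type in $\Sigma$, and let $(B',X')$ be a $\Sigma$-deformation. Then there is a morphism $\phi:(B,X)\to(B',X')$. If $(B',X')$ is minimal, then $\phi$ is surjective. In particular, any two $\Sigma$-hulls are isomorphic.
\end{proposition}

\begin{proof}
We construct $\phi$ by induction on $\dim B'$. If $B'=S$, take $\pi$. Otherwise, let $L\subseteq\rad B'$ be a minimal non-zero ideal, and let $\psi:U\to U'/\wh L$ be a morphism of deformations. The bimodule $\wh L$ is inflated from $U_0$. So the pull-back of $U'\to U'/\wh L$ along $\psi$ is a square-zero extension with class in $H^2_B(L)=0$. Hence $\psi$ lifts to an algebra morphism $\phi:U\to U'$. The idempotents $\phi(e)$ and $e$ agree modulo $\wh L$. After conjugating $\phi$ by an element of $1+\wh L$, they are equal.

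Assume that $(B',X')$ is minimal, and write $N=\rad B$ and $N'=\rad B'$. Since $B'=\phi(B)+N'$, the space $\phi(N)+N'^2$ is an ideal of $B'$. Suppose that it is not $N'$. Then it lies in an ideal $I\subset N'$ such that $L=N'/I$ is a simple bimodule. Let $\rho:U'\to U'/\wh I$ be the projection. Its target is a square-zero extension of $U_0$ by $\wh L$. The morphism $\rho\phi$ vanishes on $\Ker\pi=UeN$, so it induces an algebra section $s:U_0\to U'/\wh I$. Then $\rho-s\pi'$ is a derivation $U'\to\wh L$ which does not vanish on $N'$. This contradicts minimality.

Thus $\phi(N)+N'^2=N'$, and $\phi(B)=B'$ because $N'$ is nilpotent. Finally $X'=\phi(X)+X'N'$, so $\phi(X)=X'$ by Nakayama's lemma. Two $\Sigma$-hulls map onto each other, so they are isomorphic.
\end{proof}

\begin{proposition}\label{P: tower}
There is a sequence $(B_n,X_n)_{n\geq0}$ of minimal $\Sigma$-deformations, each a quotient of the next one, with the following properties. We regard each $B_n$-module as a module over all the later algebras.
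\begin{enumerate}
\item If $M,N\in B_n\md$, then every exact sequence $0\to TN\to Y\to TM\to0$ is, for large $r$, equivalent to the image under $T$ of an extension of $B_r$-modules.
\item If $Y$ has a $\Delta$-filtration with multiplicities $(m_i)$, then, for large $n$, we have $Y\cong TM$ for a $B_n$-module $M$ with composition multiplicities $[M:S_i]=m_i$.
\item If the numbers $\dim B_n$ are bounded, then $(B_n,X_n)$ is a $\Sigma$-hull for large $n$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $(B_0,X_0)=(S,\Delta)$. Given $(B_n,X_n)$, choose a basis of $H^2_{B_n}(L)$ for each of the finitely many simple bimodules $L$ with type in $\Sigma$. Treat these classes one after another: inflate the class to the deformation constructed so far, and apply (\ref{L: extension}) if the result is not zero. We obtain a minimal $\Sigma$-deformation $(B_{n+1},X_{n+1})$ such that $H^2_{B_n}(L)\to H^2_{B_{n+1}}(L)$ is zero for all these $L$. If $B_{n+1}=B_n$, this map is also the identity. This proves (3).

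The functor $L\mapsto\varinjlim_rH^2_{B_r}(L)$ on $B_n$-$B_n$-bimodules is half exact. For $(i,j)\in\Sigma$, it vanishes on the composition factors of $E_{ij}$, and hence on $E_{ij}$. It vanishes on the other $E_{ij}$ by (\ref{L: Sigma})(1). So it vanishes on $\Hom_k(M,N)$. Thus, for $\eta\in\Ext^1_\Lambda(TM,TN)$, we have $\partial\eta=0$ in $H^2_{B_r}(M,N)$ for large $r$. Now (1) follows from (\ref{P: LES}), and (2) follows from (1) by induction on the length of the filtration.
\end{proof}

\section{The bocs of a realization}

Over an algebraically closed field, the relations between the conditions in (\ref{D: realization}) go back to \cite{BB} and \cite{BKK}. We need them in the following form.

\begin{proposition}\label{P: dictionary}
Let $(B,X)$ be a realization.
\begin{enumerate}
\item It has projective kernel if and only if $H^2_B=0$.
\item It is homological if and only if $H^2_B(S_i,S_j)=0$ for all $i,j$.
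\item It is regular if and only if it is homological and $\dim H^1_B(S_i,S_j)=h_{ij}$ for all $i,j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $TB=X$ is projective over $\Lambda$, (\ref{P: LES}) gives $H^n_B(B,N)=0$ for all $N$ and all $n\geq2$.

(1): Taking $N=B^*$, we see that $H^2_B$ vanishes on injective bimodules. Embedding a bimodule $L$ in an injective one and using (\ref{L: H1})(1), we obtain $H^2_B(L)\cong\Ext^1_{B\text{-}B}(V_B,L)$. Moreover $\Hom_\Lambda(X,X\otimes_BB^*)\cong\Gamma\otimes_BB^*$. Hence $V_B^*\cong(\Gamma/B)\otimes_BB^*$, that is, $V_B\cong\overline W$.

(2): By (\ref{P: LES}), the realization is homological if and only if $H^n_B(M,N)=0$ for all $M$, $N$ and $n\geq2$. For $n=2$, it is enough to check this on simple modules. If $M'$ is the kernel of an epimorphism from a free module onto $M$, then $H^{n+1}_B(M,N)\cong H^n_B(M',N)$ for $n\geq2$. So the case $n=2$ implies the others.

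(3): A regular realization has $H^2_B(S_i,S_j)=0$ by (\ref{P: LES}), so it is homological. A homological realization is regular if and only if $T$ is injective on each $\Ext^1_B(S_i,S_j)$. Now use (\ref{L: H1})(3).
\end{proof}

\begin{remark}
For a homological realization, the essential image of $T$ is closed under extensions, so it is $\cF(\Delta)$. Thus $\cF(\Delta)$ is equivalent to the category of induced $\Gamma$-modules. This is the category of modules of the bocs $W$, with morphism spaces $\Hom_B(W\otimes_BM,N)\cong\Hom_B(M,\Gamma\otimes_BN)$.
\end{remark}

\begin{corollary}\label{C: regular}
Assume that $\wh h_{ij}=h_{ij}$ for all $(i,j)\in\Sigma$. Then a realization is regular if and only if it is a $\Sigma$-hull. In particular, any two regular realizations are isomorphic.
\end{corollary}

\begin{proof}
A realization which is a $\Sigma$-hull is regular by (\ref{L: Sigma}), (\ref{L: H1})(3) and (\ref{P: dictionary}).

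Conversely, let $(B,X)$ be regular. It is a $\Sigma$-deformation, because $\Ext^1_B(S_i,S_j)\cong\Ext^1_\Lambda(\Delta_i,\Delta_j)$. The inflation $H^1_S(E_{ij})\to H^1_B(E_{ij})$ is an injection between spaces of dimension $h_{ij}$. Both functors are left exact and the $E_{ij}$ cogenerate, so $H^1_S\to H^1_B$ is bijective on all $S$-$S$-bimodules. In particular, $(B,X)$ is minimal.

Let $L$ be simple of type $(i,j)\in\Sigma$, and embed it in $E_{ij}$. The equality $\wh h_{ij}=h_{ij}$ says that $J_{ij}^*$ is a projective bimodule. So $H^1_S$ is exact on $D_j$-$D_i$-bimodules, by (\ref{L: H1}). Hence $H^1_B(E_{ij})\to H^1_B(E_{ij}/L)$ is surjective, and $H^2_B(L)$ embeds in $H^2_B(E_{ij})=0$. The last claim follows from (\ref{P: uniqueness}).
\end{proof}

\section{The numerical criterion}

\begin{proposition}\label{P: existence}
Assume that some projective generator $P$ of $\Lambda\md$ has a $\Delta$-filtration with multiplicities $(m_i)$ such that
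$$\dim\Hom_\Lambda(P,\Delta_j)>\sum_im_ih^\Sigma_{ij}\qquad\hbox{for all }j\in\cP.$$
Then there is a $\Sigma$-hull $(B,X)$. It is a homological realization, and $\dim B\leq\sum_im_i\dim D_i$.
\end{proposition}

\begin{proof}
Take the sequence of (\ref{P: tower}). There is a module $M$, defined over $B_n$ for all large $n$, with $TM\cong P$ and $[M:S_i]=m_i$.

\medskip
\noindent\emph{Step 1: The dimensions of the algebras $B_n$ are bounded.}
\medskip

Let $B=B_n$ with $n$ large. As $P$ is projective, (\ref{P: LES}) gives an exact sequence
$$0\to\Hom_B(M,S_j)\to\Hom_\Lambda(P,\Delta_j)\to H^1_B(M,S_j)\to\Ext^1_B(M,S_j)\to0.$$
By (\ref{L: Sigma})(2) and left exactness, $\dim H^1_B(M,S_j)\leq\sum_im_ih^\Sigma_{ij}$. Therefore
$$\dim\Hom_B(M,S_j)>\dim\Ext^1_B(M,S_j)\qquad\hbox{for all }j.$$
Let $Q_1\to Q_0\to M\to0$ be a minimal projective presentation. The projective cover of $S_j$ occurs in $Q_r$ with multiplicity $\dim\Ext^r_B(M,S_j)/\dim D_j$. Hence $Q_0\cong Q_1\oplus Q$, where every indecomposable projective is a summand of $Q$. Since $B$ is basic,
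$$\dim B\leq\dim Q=\dim Q_0-\dim Q_1\leq\dim M=\sum_im_i\dim D_i.$$
By (\ref{P: tower})(3), we may choose $n$ so that $(B,X)=(B_n,X_n)$ is a $\Sigma$-hull.

\medskip
\noindent\emph{Step 2: The $\Lambda$-module $X$ is a projective generator.}
\medskip

By (\ref{L: Sigma})(3) and (\ref{P: LES}), the space $\Ext^2_B(M,N)$ embeds in $\Ext^2_\Lambda(P,TN)=0$, for every $N$. So $M$ has projective dimension at most one, and $Q_1\to Q_0$ is injective. The exact sequence $0\to TQ_1\to TQ_0\to P\to0$ splits. Hence
$$TQ_1\oplus P\cong TQ_0\cong TQ_1\oplus TQ,$$
and $TQ\cong P$ by the Krull--Schmidt theorem. Now $B$ is a summand of $Q$, and $Q$ is a summand of a power of $B$. So $X=TB$ is a projective generator. The realization is homological by (\ref{L: Sigma})(3) and (\ref{P: dictionary})(2).
\end{proof}

The converse rests on the following count. For regular exact Borel subalgebras of quasi-hereditary algebras, it is closely related to the multiplicity formulas of \cite{C}.

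\begin{lemma}\label{L: count}
Let $(B,X)$ be a homological realization and put $m_i=[B:S_i]$. Then $X$ has a $\Delta$-filtration with multiplicities $(m_i)$, and
$$\dim\Hom_\Lambda(X,\Delta_j)=\dim D_j+\sum_im_i\dim H^1_B(S_i,S_j).$$
\end{lemma}

\begin{proof}
Apply $T$ to a composition series of $B$ to get the filtration. By (\ref{P: LES}), the left side equals $\dim D_j+\dim H^1_B(B,S_j)$. The functor $H^1_B(-,S_j)$ is exact, because $H^0_B(-,S_j)$ and $H^2_B(-,S_j)$ vanish.
\end{proof}

\begin{theorem}\label{T: criterion}
Let $k$ be any field and let $\{(\Delta_i,D_i)\}_{i\in\cP}$ be any system for $\Lambda$. The following are equivalent.
\begin{enumerate}
\item The system has a realization with projective kernel.
\item Some projective generator $P$ of $\Lambda\md$ has a $\Delta$-filtration with multiplicities $(m_i)$ such that
$$\dim\Hom_\Lambda(P,\Delta_j)>\sum_im_i\,\wh h_{ij}\qquad\hbox{for all }j\in\cP.$$
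\end{enumerate}
Realizations with projective kernel are homological. Those for which $\dim B$ is least are all isomorphic, and satisfy $\dim B\leq\sum_im_i\dim D_i$.

Assume moreover that $\wh h_{ij}=h_{ij}$ for all $i,j$, as happens if $k$ is perfect or if every $D_i$ is $k$. Then (1) and (2) are also equivalent to each of the following.
\begin{enumerate}
\item[3.] The system has a regular realization.
\item[4.] The system has a homological realization.
\end{enumerate}
In this case the regular realization is unique up to isomorphism, and it is the least realization with projective kernel.
\end{theorem}

\begin{proof}
Take $\Sigma=\cP\times\cP$. Assume (2). By (\ref{P: existence}), there is a $\Sigma$-hull, and it is a realization satisfying the bound on $\dim B$. For this hull, $H^2_B$ vanishes on all simple bimodules, hence on all bimodules. So it has projective kernel by (\ref{P: dictionary})(1). By (\ref{P: uniqueness}), every realization with projective kernel maps onto the hull. If the two algebras $B$ have the same dimension, this morphism is bijective on $B$. It is then bijective on $X$ as well, because $\dim X=\sum_i[B:S_i]\dim\Delta_i$.

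Assume that $(B,X)$ is a realization with projective kernel. By (\ref{P: dictionary}), it is homological and $H^1_B$ is exact. Let $L$ run over the composition factors of $E_{ij}$. Inflation is injective in degree one, so (\ref{L: H1})(2) gives
$$\dim H^1_B(S_i,S_j)=\sum_L\dim H^1_B(L)\geq\sum_L\dim H^1_S(L)=\wh h_{ij}.$$
By (\ref{L: count}), condition (2) holds with $P=X$.

Now let $\wh h_{ij}=h_{ij}$ for all $i,j$. By (\ref{C: regular}), condition (2) implies (3), and every regular realization is isomorphic to the hull. Condition (3) implies (4) by (\ref{P: dictionary})(3). Finally, (4) implies (2) by (\ref{L: count}) and (\ref{L: H1})(3).
\end{proof}

\begin{example}
Let $\Lambda=k[x]/(x^4)$, and consider the single module $\Delta=k[x]/(x^2)$ with $D=k$. There is an exact sequence $0\to\Delta\to\Lambda\to\Delta\to0$, so $\cF(\Delta)$ contains $\Lambda$ and all the syzygies of $\Delta$. Here $h=1$, and for $P=\Lambda^r$ both sides of the inequality equal $2r$. So there is no homological realization.
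\end{example}

\section{Simple-minded systems}

In this section $\Lambda$ is self-injective and has no semisimple block. Its stable module category is triangulated; we write $\sHom$ for its morphisms and $[1]$ for its shift.

\begin{definition}
A finite family $\{\Delta_i\}_{i\in\cP}$ of indecomposable non-projective modules is a \emph{simple-minded system}, see \cite{KL} and \cite{Du}, if the following holds.
\begin{enumerate}
\item $\sHom_\Lambda(\Delta_i,\Delta_j)$ is zero for $i\neq j$, and is a division algebra for $i=j$.
\item The closure of the family under extensions in the stable category is the whole stable category.
\end{enumerate}
\end{definition}

The strong simple-image problem, see \cite{CKL}(2.2), asks whether every simple-minded system is the image of the simple modules of some algebra under a stable equivalence of Morita type. It is solved in \cite{CKL} for representation-finite algebras over algebraically closed fields. For a family which is known to come from a stable equivalence, Rickard and Rouquier \cite{RiRo} recover the graded algebra associated with the radical filtration of the other algebra.

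\begin{theorem}\label{T: sms}
Let $k$ be perfect and let $\{\Delta_i\}_{i\in\cP}$ be a simple-minded system for $\Lambda$. Then there is a self-injective algebra $B$, with simple modules $\{S_i\}_{i\in\cP}$, and a stable equivalence of Morita type $X\otimes_B-$ from $B$ to $\Lambda$, such that $X\otimes_BS_i\cong\Delta_i$ for all $i$.
\end{theorem}

\begin{proof}
By the Wedderburn--Malcev theorem, there is a subalgebra $D_i$ of the local algebra $\End_\Lambda(\Delta_i)^{op}$ which maps isomorphically onto $\sHom_\Lambda(\Delta_i,\Delta_i)^{op}$. Take the sequence of (\ref{P: tower}) for this system and $\Sigma=\cP\times\cP$.

\medskip
\noindent\emph{Step 1: If $M$ is a $B_n$-module and $TM$ is projective, then $M$ is projective.}
\medskip

Write $B=B_n$. It is enough to prove, for every $M\in B\md$ and $j\in\cP$, that
$$\Hom_B(M,S_j)\to\sHom_\Lambda(TM,\Delta_j)\quad\hbox{and}\quad\Ext^1_B(M,S_j)\to\Ext^1_\Lambda(TM,\Delta_j)$$
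are surjective and injective, respectively. For simple $M$, the first claim holds by the choice of the $D_i$. The second one holds by (\ref{L: Sigma})(2) and (\ref{L: H1})(3), since $\wh h_{ij}=h_{ij}$. Given an exact sequence $0\to M'\to M\to M''\to0$, the functor $T$ maps the six-term exact sequence of $\Hom_B(-,S_j)$ and $\Ext^1_B(-,S_j)$ to the one of $\sHom_\Lambda(-,\Delta_j)$ and $\Ext^1_\Lambda(-,\Delta_j)$. By the four lemma, the two claims for $M'$ and $M''$ imply the two claims for $M$.

\medskip
\noindent\emph{Step 2: There is a hull, and it is a homological realization.}
\medskip

A triangle with end terms in $\cF(\Delta)$ comes from a short exact sequence with the same end terms. So every $\Lambda$-module is stably isomorphic to a module in $\cF(\Delta)$. Choose $K\in\cF(\Delta)$ and a stable isomorphism $\Delta\to K[1]$. It corresponds to an exact sequence $0\to K\to P\to\Delta\to0$ with $P$ projective. By (\ref{P: tower}), this is the image under $T$ of an exact sequence $0\to N\to M\to S\to0$, defined over $B_n$ for all large $n$. By Step 1, $M$ is projective over each of these algebras. As it maps onto $S$, it has $B_n$ as a direct summand. Hence $\dim B_n\leq\dim M$, and $(B,X)=(B_n,X_n)$ is a $\Sigma$-hull for large $n$.

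The $\Lambda$-module $X$ is a summand of $P$, so it is projective. No simple $\Lambda$-module is projective, so each one is a summand of a module in $\cF(\Delta)$. By (\ref{P: tower})(2), that module has the form $TN'$, so it is a quotient of a power of $X$. Hence $X$ is a generator. The realization is homological by (\ref{L: Sigma})(3) and (\ref{P: dictionary})(2).

\medskip
\noindent\emph{Step 3: The functor $T$ induces a stable equivalence of Morita type.}
\medskip

Let $I$ be an injective $B$-module. Each $\Ext^1_\Lambda(TN,TI)$ is a quotient of $\Ext^1_B(N,I)=0$. Every simple $\Lambda$-module is a summand of some $TN$, so $TI$ is injective, and hence projective. By Step 1, $I$ is projective. Thus $B$ is self-injective.

The exact functor $T$ preserves projectives, so it induces a triangle functor between the stable categories. This functor is dense by Step 2. It is bijective on $\sHom_B(M,N[2])=\Ext^2_B(M,N)$ for all $M$ and $N$, so it is full and faithful. Finally, we use a theorem of Rickard \cite{Ri}(3.2), see also \cite{DM}: over a perfect field, a stable equivalence between self-injective algebras which is induced by a bimodule, projective on each side, is of Morita type.
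\end{proof}

\section{Exact Borel subalgebras}

\begin{theorem}\label{T: Borel}
Let $k$ be any field and let $\{(\Delta_i,D_i)\}_{i\in\cP}$ be a stratified system for $\Lambda$; for instance, an admissible homological system with any choice of the $D_i$. Then $\Lambda$ is Morita equivalent to an algebra $\Gamma$ with an exact Borel subalgebra $B$ which is a homological realization of the system.

If $D_j\otimes D_i^{op}$ is semisimple whenever $i<j$, then this realization can be chosen regular, and the regular realization is unique up to isomorphism. This applies whenever $k$ is perfect or every $D_i$ is $k$.
\end{theorem}

\begin{proof}
Take $\Sigma=\Sigma_\leq$, which is transitive. Since $\Hom_\Lambda(\Delta_l,\Delta_j)$ embeds in $\Hom_\Lambda(P_l,\Delta_j)$, it vanishes unless $l\leq j$. For the same reason, $h_{lj}=0$ if $l$ and $j$ lie in the same proper class. If $\Ext^1_\Lambda(\Delta_i,\Delta_j)\neq0$, then $\Hom_\Lambda(K_i,\Delta_j)\neq0$, so $l\leq j$ for some factor $\Delta_l$ of $K_i$. By (\ref{D: stratified})(1), we get $(i,j)\in\Sigma$. So $\Sigma$ satisfies the assumptions of section 3.

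Let $(m_{il})_l$ be the multiplicities of the filtration of $P_i$ given by (\ref{D: stratified})(1), and put
$$\chi_{ij}=\dim\Hom_\Lambda(P_i,\Delta_j)-\sum_lm_{il}h^\Sigma_{lj}.$$
Only the indices with $i\leq l\leq j$ contribute to the sum. Hence $\chi_{ij}=0$ unless $i\leq j$. We claim that $\chi_{ij}=\delta_{ij}\dim D_i$ for $i\sim j$. If the class is proper, the sum is zero and the claim is (\ref{D: stratified})(3). If it is standard, the sum is $h^\Sigma_{ij}=h_{ij}$. Moreover $\Hom_\Lambda(K_i,\Delta_j)=0$, so $\Hom_\Lambda(P_i,\Delta_j)=\Hom_\Lambda(\Delta_i,\Delta_j)$, and the claim follows from the definition of $h_{ij}$.

Starting from the minimal classes, we can therefore choose positive integers $a_j$ such that
$$\sum_ia_i\chi_{ij}=a_j\dim D_j+\sum_{i<j}a_i\chi_{ij}>0\qquad\hbox{for all }j.$$
Then (\ref{P: existence}) applies to $P=\bigoplus_iP_i^{a_i}$. The $\Sigma$-hull is a homological realization, and $B$ is an exact Borel subalgebra because the hull is a $\Sigma$-deformation. Under the additional hypothesis we have $\wh h_{ij}=h_{ij}$ for all $(i,j)\in\Sigma$, and (\ref{C: regular}) gives the rest.
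\end{proof}

\begin{remark}
When $k$ is not algebraically closed, it is natural to ask also that $\End_B(S_i)\cong\End_\Lambda(\tp P_i)$, compare \cite{CK}(4.1). In a stratified system we have $\End_\Lambda(\Delta_i)=\Hom_\Lambda(P_i,\Delta_i)$, so this algebra is local with residue algebra $\End_\Lambda(\tp P_i)$. By (\ref{T: Borel}), the additional requirement can be met if and only if every $\End_\Lambda(\Delta_i)$ splits over its radical. This is so when $k$ is perfect.

It is also so, over any field, for the standard modules of a quasi-hereditary algebra with poset $\cP$. Here $D_i=\End_\Lambda(\Delta_i)^{op}$ is itself a division algebra, and we call $\{(\Delta_i,D_i)\}_{i\in\cP}$ the \emph{standard system}. It is stratified, with all classes standard.
\end{remark}

\begin{corollary}\label{C: qh}
Over any field, every quasi-hereditary algebra $\Lambda$ is Morita equivalent to an algebra $\Gamma$ with a directed, homological exact Borel subalgebra $B$ with projective kernel, such that $\End_B(S_i)\cong\End_\Lambda(\tp P_i)$ for all $i$. The pair $B\subseteq\Gamma$ with $\dim B$ least is unique up to isomorphism.
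\end{corollary}

\begin{proof}
Take the $\Sigma_\leq$-hull of the standard system. Let $L\subseteq E_{ij}$ be simple, with $(i,j)\notin\Sigma_\leq$. Then $h_{ij}=0$, so $H^1_B(E_{ij})=0=H^2_B(E_{ij})$ by (\ref{L: Sigma})(1). As $E_{ij}/L$ embeds in a power of $E_{ij}$, we get $H^2_B(L)\cong H^1_B(E_{ij}/L)=0$. So this hull is also a hull for $\cP\times\cP$. By the proof of (\ref{T: criterion}), it is the least realization with projective kernel.
\end{proof}

We now show that the hypothesis for regularity in (\ref{T: Borel}) cannot be weakened.

\begin{theorem}\label{T: sharp}
Let $\cP$ be a finite poset and let $\{D_i\}_{i\in\cP}$ be division $k$-algebras. The following are equivalent.
\begin{enumerate}
\item For every quasi-hereditary algebra $\Lambda$ with poset $\cP$ and $\End_\Lambda(\Delta_i)^{op}\cong D_i$ for all $i$, the standard system has a regular realization.
\item The algebra $D_j\otimes D_i^{op}$ is semisimple whenever $i<j$.
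\end{enumerate}
In particular, the standard systems of all quasi-hereditary $k$-algebras have regular realizations if and only if $k$ is perfect.
\end{theorem}

\begin{proof}
By (\ref{T: Borel}), (2) implies (1). Suppose that (2) fails for two indices, which we call $1<2$. The algebra $R=D_2\otimes D_1^{op}$ is self-injective and not semisimple, so it has infinite global dimension. Choose $D_2$-$D_1$-bimodules $A$ and $A'$ with $\Ext^2_R(A',A)\neq0$, and put $Z=\Hom_{D_2}(A',D_2)$. Tensoring $A'$ over $D_1$ with the bar resolution of $D_1$ gives a free resolution of $A'$ over $R$. Hence
$$\HH^2(D_1,Z\otimes_{D_2}A)=\HH^2(D_1,\Hom_{D_2}(A',A))\cong\Ext^2_R(A',A)\neq0.$$
So there is a non-split square-zero extension $C$ of $D_1$ by $Z\otimes_{D_2}A$. Consider the algebra
$$\Lambda=\begin{pmatrix}C&Z\\A&D_2\end{pmatrix}\times\prod_{l\neq1,2}D_l.$$
Here $C$ acts on $Z$ and $A$ through $D_1$, the product $Z\otimes_{D_2}A\to C$ is the inclusion, and the product $A\otimes_CZ\to D_2$ is zero. Let $P_1$ and $P_2$ be the two columns. The composition factors of $\rad P_2=Z$ are all isomorphic to $\tp P_1$, and there is an exact sequence
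$$0\lra P_2\otimes_{D_2}A\lra P_1\lra\tp P_1\lra0.$$
So $\Lambda$ is quasi-hereditary with poset $\cP$, with $\Delta_1=\tp P_1$ and $\Delta_l=P_l$ for $l\neq1$, and it has the prescribed division algebras.

Suppose that $(B,X)$ is a regular realization, and lift the $e_i$ to orthogonal idempotents of $B$. The space $\Ext^1_B(S_i,S_j)$ vanishes for $(i,j)\neq(1,2)$. So $\rad B=e_2Be_1$ and $e_1Be_1=D_1$, and
$$\dim e_2Be_1=\dim\Ext^1_B(S_1,S_2)=\dim\Ext^1_\Lambda(\Delta_1,\Delta_2)\leq\dim A.$$
The $\Lambda$-module $Xe_1$ is projective, and it maps onto $\Delta_1$ with kernel $P_2\otimes_{D_2}e_2Be_1$. Thus it has $P_1$ as a summand and $\dim Xe_1\leq\dim P_1$, so $Xe_1\cong P_1$. The right action of $e_1Be_1$ now gives an algebra morphism $D_1\to\End_\Lambda(P_1)^{op}=C$. Its composite with $C\to D_1$ is injective, hence bijective. So the extension $C$ splits, a contradiction.

Finally, if $k$ has characteristic $p$ and $a\in k\setminus k^p$, then $K=k(a^{1/p})$ is a field for which $K\otimes K$ is not semisimple.
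\end{proof}

The last example shows that, over every imperfect field, neither the inequalities with $h_{ij}$ nor those with $\wh h_{ij}$ characterize the systems which have a homological realization.

\begin{example}\label{E: not numerical}
Let $k$ have characteristic $p$, let $a\in k\setminus k^p$, and put $q=p^2$ and $K=k[t]/(t^q-a)$. The algebra $A=k\langle x,y\rangle/(x^2,y^2,yxy)$ has basis $1,x,y,xy,yx,z$, where $z=xyx$ is central. For $c\in\{0,1\}$, consider the local algebra and the module
$$\Lambda=A[t]/(t^q-a-cz),\qquad\Delta=\Lambda/\Lambda x,$$
where $t$ is central. As $z\Delta=0$, multiplication by $t$ embeds the field $K$ in $\End_\Lambda(\Delta)^{op}$. We consider the system $\{(\Delta,K)\}$.

The algebra $\Lambda$ is free over $A$, and $Ax\cong A/Ax$. So $\Lambda x\cong\Delta$, and $\Lambda$ has a $\Delta$-filtration of length two. The module $\Delta$ has $K$-basis $1,y,xy$. Its endomorphisms correspond to the elements annihilated by $x$, which are spanned by $1$ and $xy$. So, for both values of $c$, we have $J\cong K$, $h=q$ and $\wh h=q^2$. For $P=\Lambda^r$, we have $m=2r$ and $\dim\Hom_\Lambda(P,\Delta)=3rq$. The inequality holds with $h$ and fails with $\wh h$.

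If $c=0$, then $\Lambda$ is a $K$-algebra. By (\ref{T: criterion}), applied over $K$, there is a regular realization, and it is also a regular realization over $k$.

Let $c=1$, and suppose that $(B,X)$ is a homological realization. Then $X\cong\Lambda^r$ for some $r$, and $B$ has length $2r$. The kernel in (\ref{L: H1})(3) is a $K$-vector space, so $\dim H^1_B(S,S)=sq$ for some integer $s$. By (\ref{L: count}), we have $3r=1+2rs$, which forces $r=1$. So we may assume that $X=\Lambda$ and that $X\to\Delta$ is the canonical projection. Then $B$ is a subalgebra of $\Lambda$ of length two, with $\Lambda\rad B=\Lambda x$, and it contains an element $b=t+w$ with $w\in\Lambda x$. Since $w^4=0$, we get $b^q=t^q=a+z$. Hence $z\in\rad B$. But $\rad B$ is a simple $B$-module, so $\rad B=Bz$ and $\Lambda x=\Lambda z$, which is false. So there is no homological realization for $c=1$.
\end{example}

\begin{thebibliography}{99}

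\bibitem{ADL} I. \'Agoston, V. Dlab and E. Luk\'acs, \emph{Stratified algebras}. C. R. Math. Acad. Sci. Soc. R. Can. 20 (1998), 22--28.

\bibitem{BPS} R. Bautista, E. P\'erez and L. Salmer\'on, \emph{Homological systems and bocses}. arXiv:2012.13781; J. Algebra 617 (2023), 192--274.

\bibitem{BS} J. Brundan and C. Stroppel, \emph{Semi-infinite highest weight categories}. Mem. Amer. Math. Soc. 293 (2024).

\bibitem{BCKK} T. Brzezi\'nski, T. Conde, S. Koenig and J. K\"ulshammer, \emph{Comparing self-dual corings, Frobenius corings and Ringel self-duality}. arXiv:2608.03299.

\bibitem{BKK} T. Brzezi\'nski, S. Koenig and J. K\"ulshammer, \emph{From quasi-hereditary algebras with exact Borel subalgebras to directed bocses}. Bull. Lond. Math. Soc. 52 (2020), 367--378.

\bibitem{BB} W. L. Burt and M. C. R. Butler, \emph{Almost split sequences for bocses}. CMS Conf. Proc. 11 (1991), 89--121.

\bibitem{CKL} A. Chan, S. Koenig and Y. Liu, \emph{Simple-minded systems, configurations and mutations for representation-finite self-injective algebras}. arXiv:1305.2576.

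\bibitem{C} T. Conde, \emph{All quasihereditary algebras with a regular exact Borel subalgebra}. arXiv:2010.04139.

\bibitem{CK} T. Conde and J. K\"ulshammer, \emph{Exact Borel subalgebras, idempotent quotients and idempotent subalgebras}. arXiv:2503.10461.

\bibitem{Du} A. Dugas, \emph{Torsion pairs and simple-minded systems in triangulated categories}. arXiv:1207.7338.

\bibitem{DM} A. Dugas and R. Mart\'{\i}nez-Villa, \emph{A note on stable equivalences of Morita type}. J. Pure Appl. Algebra 208 (2007), 421--433.

\bibitem{E} E. Eriksen, \emph{Iterated extensions in module categories}. arXiv:math/0406034.

\bibitem{G} Y. Goto, \emph{Generalizations of the relationship between quasi-hereditary algebras and directed bocses}. arXiv:2202.00385.

\bibitem{K} S. Koenig, \emph{Exact Borel subalgebras of quasi-hereditary algebras, I}. Math. Z. 220 (1995), 399--426.

\bibitem{KKO} S. Koenig, J. K\"ulshammer and S. Ovsienko, \emph{Quasi-hereditary algebras, exact Borel subalgebras, $A_\infty$-categories and boxes}. Adv. Math. 262 (2014), 546--592.

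\bibitem{KL} S. Koenig and Y. Liu, \emph{Simple-minded systems in stable module categories}. arXiv:1009.1427.

\bibitem{Ku} J. K\"ulshammer, \emph{In the bocs seat: quasi-hereditary algebras and representation type}. arXiv:1601.03899.

\bibitem{KM} J. K\"ulshammer and V. Miemietz, \emph{Uniqueness of exact Borel subalgebras and bocses}. arXiv:2109.03586.

\bibitem{La} O. A. Laudal, \emph{Noncommutative deformations of modules}. Homology Homotopy Appl. 4 (2002), 357--396.

\bibitem{MSX} O. Mendoza, C. S\'aenz and C. Xi, \emph{Homological systems in module categories over pre-ordered sets}. Q. J. Math. 60 (2009), 75--103.

\bibitem{Ri} J. Rickard, \emph{Some recent advances in modular representation theory}. CMS Conf. Proc. 23 (1998), 157--178.

\bibitem{RiRo} J. Rickard and R. Rouquier, \emph{Stable categories and reconstruction}. J. Algebra 475 (2017), 287--307.

\bibitem{RR} A. Rodriguez Rasmussen, \emph{Uniqueness up to inner automorphism of regular exact Borel subalgebras}. arXiv:2403.15580.

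\bibitem{Sch} M. Schlessinger, \emph{Functors of Artin rings}. Trans. Amer. Math. Soc. 130 (1968), 208--222.

\bibitem{W} C. A. Weibel, \emph{An introduction to homological algebra}. Cambridge University Press, 1994.

\end{thebibliography}

\end{document}
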